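# Vector Nonlinear Klein–Gordon Lattices: Resolution of Arbitrary Small Energy Solutions into NLS Wave Packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Schrödinger (NLS) equation is usually derived for a lattice by assuming that the solution is a modulated plane wave. We remove this assumption for vector Klein–Gordon lattices with nondegenerate branches and nonresonant quadratic forces. The normal modes of an arbitrary solution of energy $O(\varepsilon)$ are sorted by group velocity into windows of width $\varepsilon^{3/4}$. We prove that, away from finitely many velocities, each window follows its own system of coupled NLS equations for times of order $\varepsilon^{-2}$. The total relative error in the energy norm is $O(\varepsilon^{1/9})$, uniformly in the initial data.

## I. Introduction

The standard route from a nonlinear lattice to the NLS equation is the multiple scale expansion [1]. One takes a plane wave of amplitude $\varepsilon$, modulated over $1/\varepsilon$ sites, and finds an equation for its envelope on times of order $\varepsilon^{-2}$. Cocco, Barbi and Peyrard [2] carried this out formally for lattices with any number of components per site, and gave an algebraic procedure for the coefficients.

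Error estimates for smooth envelopes were later proved by Giannoulis and Mielke [3] for scalar chains, and by Chirilus-Bruckner, Chong, Prill and Schneider [4] for periodic chains. Finite sums of packets were treated by Babin and Figotin [5] and by Giannoulis [6]. Envelopes in $L^2$ were reached by Hong and Hong [7] for the continuum Klein–Gordon equation, and by Killip, Ouyang, Visan and Wu [8] for the Ablowitz–Ladik lattice. The closest result is that of Ouyang [9], who obtained two coupled NLS equations from the discrete NLS equation for data concentrated near the wave numbers $0$ and $\pi$. In all these approximation theorems the carriers are chosen in advance and the data are prepared around them.

Unprepared data have been studied in the continuum. Profile decompositions [10] describe bounded sequences of solutions of scale invariant equations, along subsequences and without a rate. Ifrim and Tataru [11] prove long time bounds for small $L^2$ solutions of cubic equations with convex dispersion. A lattice has a further difficulty: every branch has inflection points, near which a solution of energy $\varepsilon$ can become strongly nonlinear at times of order $\varepsilon^{-3/2}$. This is well before the NLS time.

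Here we show that NLS equations govern *every* solution whose energy has the size of that of a wave packet. We assume no carrier, smoothness, localization or polarization, and the inflection points may carry a finite fraction of the energy. Outside finitely many exceptional velocities, the solution is a superposition of independent NLS packets computed from its initial data (Theorems 1 and 2). In particular the envelope solitons of [2] persist on the NLS time scale in broadband radiation whose energy is any fixed multiple of their own (Corollary 3).

We use several known tools: a normal form [12], lattice Strichartz estimates [13] summed over short time intervals as in [14], the bilinear estimate for transversal waves [15], and the quadratic variation norm [16]. Two steps adapt them to arbitrary data. An iteration over nested sets of velocities removes the loss caused by the inflection points. A commutator estimate then shows that the flow is local in group velocity.

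## II. Wave packets in the linear lattice

We consider displacements and momenta $E_n,p_n\in\mathbb R^d$, $n\in\mathbb Z$, with Hamiltonian

$$H=\frac12\sum_n|p_n|^2+\frac12\sum_{n,n'}E_n\cdot J(n-n')E_{n'}+\sum_n h(E_n,p_n). \tag{1}$$

The real matrices $J(n)=J(-n)^T$ decay exponentially. The function $h$ is smooth and $O(|E|^3+|p|^3)$; its dependence on $p$ covers the curvilinear coordinates considered in [2]. In this section we study the flow with $h=0$.

We write $\hat f(q)=\sum_nf_ne^{-iqn}$ for $q\in\mathbb T=\mathbb R/2\pi\mathbb Z$, integrate with the measure $dq/2\pi$, and assume:

**(H1)** For every $q$, the matrix $\hat J(q)$ is positive definite with simple eigenvalues $\omega_l(q)^2$.

**(H2)** For every $l$, the functions $\omega_l''$ and $\omega_l'''$ have no common zero.

The $\omega_l$ are then even and analytic. Choose smooth periodic unit eigenvectors $V_l(q)$ and set

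$$\hat a_{l,+}=2^{-1/2}\,V_l^*\big(\omega_l^{1/2}\hat E+i\omega_l^{-1/2}\hat p\big),\qquad a_{l,-}=\overline{a_{l,+}} . \tag{2}$$

The map $(E,p)\mapsto a$ and its inverse are bounded in the $\ell^2$ norm $\|\cdot\|$ and in the sup norm $\|\cdot\|_\infty$. The quadratic part $H_2$ of the energy is comparable to $\|a\|^2$.

A *mode* is a pair $x=(\sigma,q)$, where $\sigma=(l,s)$ and $s=s(x)=\pm$. Its frequency, group velocity and conjugate are

$$\lambda(x)=s\,\omega_l(q),\qquad u(x)=s\,\omega_l'(q),\qquad \bar x=(l,-s,-q).$$

Thus $\lambda(\bar x)=-\lambda(x)$ and $u(\bar x)=u(x)$. The linear equation is $i\partial_ta=\Lambda a$, where $\Lambda$ multiplies $\hat a(x)$ by $\lambda(x)$. Likewise $m(u)$ denotes multiplication by $m(u(x))$.

**Exceptional velocities.** We use two facts from analytic geometry [17]. A compact real analytic set has finitely many connected components. For an analytic map on a compact analytic manifold, the number of connected components of a fibre is uniformly bounded.

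Let $\mathcal I=-\mathcal I$ be the finite set of zeros of all the $\omega_l''$, and put

$$\mathcal E_0=\{u(\sigma,q):\ \sigma\text{ arbitrary},\ q\in\mathcal I+\mathcal I+\mathcal I\}.$$

Since $\mathcal I\subset\mathcal I+\mathcal I+\mathcal I$, this finite set contains all critical values of $u$. On each component of $\mathbb R\setminus\mathcal E_0$, the modes of velocity $v$ therefore form a finite family $x_j=(\sigma_j,q_j)$, analytic in $v$. We write $\lambda_j=\lambda(x_j)$, $P_j=\frac12\partial_q^2\lambda(x_j)\ne0$, and $x_{\bar\jmath}=\bar x_j$.

Four modes are called *resonant* if their velocities are equal and both their wave numbers and their frequencies add up to zero. The resonant quadruples form a compact analytic set, which has finitely many isolated points. Let $\mathcal E$ be the union of $\mathcal E_0$ with the velocities of these points. It is a finite set determined by $J$.

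Fix a compact set $G\subset\mathbb R\setminus\mathcal E$. For any four indices $j_0,\dots,j_3$, the function

$$\Delta(v)=\big|e^{i\sum q_{j_k}}-1\big|^2+\Big|\sum\lambda_{j_k}\Big|^2$$

is analytic on each component of $\mathbb R\setminus\mathcal E_0$ and has no isolated zero in $G$. By compactness,

$$\Delta(v)\ge c>0\quad\text{for all }v\in G\text{ and all nonresonant quadruples of velocity }v. \tag{3}$$

**Windows and envelopes.** Fix $M,T_0>0$. For small $\varepsilon$ put

$$\delta=\varepsilon^{1/2},\qquad \kappa=\varepsilon^{3/4},\qquad N=\kappa/\varepsilon=\varepsilon^{-1/4},\qquad I_\varepsilon=[0,T_0\varepsilon^{-2}].$$

Constants in $\lesssim$ may depend on the lattice, $M$, $T_0$ and $G$, but not on $\varepsilon$, the solution, or $v\in G$. Negative times are treated in the same way as positive ones.

Given $v\in G$ and envelopes $A=(A_j(X,T))$ with $A_{\bar\jmath}=\overline{A_j}$, define the packet

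$$S[A]_n(t)=\varepsilon\sum_jA_j\big(\varepsilon(n-vt),\varepsilon^2t\big)\,e^{i\theta_j}\,\mathbf e_{\sigma_j},\qquad\theta_j=q_jn-\lambda_jt, \tag{4}$$

where the $\mathbf e_\sigma$ are the basis vectors of $\mathbb C^{2d}$. We use the sharp window and the tent

$$\Pi_v=\mathbf 1_{|u-v|\le\kappa},\qquad m_v=\big(1-|u-v|/\kappa\big)_+ .$$

The modes selected by $\Pi_v$ form disjoint arcs, one around each $x_j$, extending a distance comparable to $\kappa$ on both sides. To arbitrary data $a(0)$ we associate initial envelopes $A^v$ by

$$\hat A^v_j(\xi,0)=\hat a(\sigma_j,q_j+\varepsilon\xi)\big|_{t=0}\quad\text{on the }j\text{-th arc}, \tag{5}$$

and $\hat A_j^v(\xi,0)=0$ for all other real $\xi$. Then $S[A^v](0)=\Pi_va(0)$ exactly. The envelopes have spectrum in $|\xi|\lesssim N$, and

$$\|A^v(0)\|_{L^2}=\delta_v/\delta,\qquad\text{where }\delta_v=\|\Pi_va(0)\|.$$

To pass from the line to the lattice we use the elementary inequalities

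$$\varepsilon\sum_n|f(X+\varepsilon n)|^2\lesssim\|f\|_{L^2}^2+\varepsilon^2\|f'\|_{L^2}^2,\qquad
\varepsilon\sum_n|f(X+\varepsilon n+\varepsilon r)-f(X+\varepsilon n)|^2\le\varepsilon^2r^2\|f'\|_{L^2}^2 \tag{6}$$

for $r\in\mathbb Z$. On the $j$-th term of (4), $\Lambda$ acts through the multiplier $\lambda(\sigma_j,q_j+\varepsilon\xi)$. This equals $\lambda_j+\varepsilon v\xi+\varepsilon^2P_j\xi^2+O(\varepsilon^3|\xi|^3)$ for all real $\xi$. Hence

$$\big\|(i\partial_t-\Lambda)S[A]-\varepsilon^2S[i\partial_TA+P\partial_X^2A]\big\|\lesssim\varepsilon^{7/2}\big(\|\partial_X^3A\|_{L^2}+\varepsilon\|\partial_X^4A\|_{L^2}\big). \tag{7}$$

**Dispersion.** For continuous $f$ on a compact interval $I$, possibly with values in an auxiliary Hilbert space, we use the norm [16]

$$\|f\|_{Y(I)}^2=\sup_I\|f(t)\|^2+\sup_{t_0<\dots<t_k}\sum_{r=1}^k\big\|e^{it_r\Lambda}f(t_r)-e^{it_{r-1}\Lambda}f(t_{r-1})\big\|^2. \tag{8}$$

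Time norms are taken over $I_\varepsilon$ unless stated otherwise. Bounded Fourier multipliers act boundedly on $Y$, and for $t_0\in I$,

$$\|f\|_{Y(I)}\lesssim\|f(t_0)\|+\|(i\partial_t-\Lambda)f\|_{L^1(I;\ell^2)}. \tag{9}$$

Suppose $I$ is cut into $K$ intervals, on each of which $\|f\|_Y\le1$. Then $\|f\|_{Y(I)}\lesssim K^{1/2}$, because at most $K$ increments in (8) straddle a cut.

If $\|f\|_Y\le1$, we can write $f=\sum_{r\ge0}f^{(r)}$, where $f^{(r)}$ consists of $O(4^r)$ free waves of norm $O(2^{-r})$ on disjoint time intervals. To see this, approximate $e^{it\Lambda}f(t)$ by a step function that is updated whenever the error reaches $2^{-r}$. There are at most $4^r$ updates. Then take differences of successive approximations.

By (H2) and van der Corput's lemma, $e^{-it\Lambda}$ maps $\ell^1$ to $\ell^\infty$ with norm $O(|t|^{-1/3})$. Outside a fixed neighbourhood of $\mathcal I$ the norm is $O(|t|^{-1/2})$. The $TT^*$ argument bounds free waves in $L^6\ell^\infty$ and $L^4\ell^\infty$ respectively [13]. Since $\sum_r2^{-r}4^{r/p}<\infty$ for $p>2$, the decomposition gives

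$$\|f\|_{L^6\ell^\infty}\lesssim\|f\|_Y,\qquad \|f\|_{L^4\ell^\infty}\lesssim\|f\|_Y\quad\text{if }\hat f=0\text{ in a fixed neighbourhood of }\mathcal I. \tag{10}$$

**Waves with different velocities.** Consider a trilinear operator with smooth symbol $c$,

$$\widehat{\mathcal C(f,g,g')}(x)=\sum_{\sigma_1,\sigma_2,\sigma_3}\int_{q_1+q_2+q_3=q}c(x;x_1,x_2,x_3)\,\hat f(x_1)\hat g(x_2)\hat g'(x_3).$$

Expanding $c$ in a Fourier series writes $\mathcal C$ as a sum of products of translates, with rapidly decreasing coefficients. So $\mathcal C$ obeys Hölder's inequality. The same holds for bilinear operators with smooth symbols.

Let $\beta(x,x_1)$ be a measurable function with values in a Hilbert space, and let $[\beta]$ be the least constant such that

$$|\beta(x,x_1)|\le[\beta]\,|u(x)-u(x_1)|^{1/2}.$$

Let $\mathcal C_\beta$ be the operator with symbol $\beta c$. We estimate its Duhamel integral, writing $\mathcal DF(t)=\int_0^te^{-i(t-t')\Lambda}F(t')\,dt'$.

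By the Fourier expansion of $c$, it suffices to treat fixed components and $c=1$. The scalar product of $\mathcal C_\beta(f,g,g')$ with a free wave $e^{-it\Lambda}\varphi$, $\|\varphi\|=1$, is $\sum_n\Psi_ng_ng'_n$, where

$$\Psi_n(t)=\iint\langle\beta(x,x_1),\hat\varphi(x)\rangle\,e^{it\lambda(x)}\hat f(t,x_1)\,e^{-i(q-q_1)n}.$$

Suppose first that $f=e^{-it\Lambda}\psi$. The map $(q,q_1)\mapsto(q-q_1,\lambda(x)-\lambda(x_1))$ has Jacobian of modulus $|u(x)-u(x_1)|$. Points with nonzero Jacobian are isolated in their fibre, so their number in a fibre is uniformly bounded. Plancherel's theorem in $(t,n)$ gives

$$\|\Psi\|_{L^2(\mathbb R;\ell^2)}^2\lesssim\iint\frac{|\beta|^2\,|\hat\varphi(x)|^2\,|\hat\psi(x_1)|^2}{|u(x)-u(x_1)|}\le[\beta]^2\|\psi\|^2.$$

For $f=f^{(r)}$, adding the squares of the pieces gives $\|\Psi\|_{L^2\ell^2}\lesssim[\beta]$. Young's inequality on $\mathbb T$ also gives $\|\Psi(t)\|\lesssim[\beta]\|f(t)\|$, and so $\|\Psi\|_{L^2\ell^2}\lesssim[\beta]\varepsilon^{-1}2^{-r}$. Summing the smaller of the two bounds over $r$ yields, for general $f$,

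$$\|\Psi\|_{L^2\ell^2}\lesssim|\log\varepsilon|\,[\beta]\,\|f\|_Y.$$

By duality, on every interval $I\subset I_\varepsilon$,

$$\Big\|\int_Ie^{it\Lambda}\mathcal C_\beta(f,g,g')\,dt\Big\|\lesssim|\log\varepsilon|\,[\beta]\,\|f\|_Y\|gg'\|_{L^2(I;\ell^2)}.$$

The squares of the last factor add over disjoint intervals. We conclude that

$$\|\mathcal D\mathcal C_\beta(f,g,g')\|_Y\lesssim|\log\varepsilon|\,[\beta]\,\|f\|_Y\,\|g\|_{L^2\ell^\infty}\|g'\|_{L^\infty\ell^2}. \tag{11}$$

The same estimate holds with $I_\varepsilon$ replaced by any initial subinterval.

## III. The nonlinear lattice

We now restore $h$ and consider any solution with $\|a(0)\|^2\le M\varepsilon$. Since $H=H_2+O(\|a\|^3)$ is conserved, the solution is global and $\|a(t)\|\lesssim\delta$.

Write the part of degree $k=3,4$ of $H$ as

$$\frac1k\sum_{\sigma_1,\dots,\sigma_k}\int_{q_1+\dots+q_k=0}h_k(x_1,\dots,x_k)\,\hat a(x_1)\cdots\hat a(x_k).$$

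The $h_k$ are smooth and symmetric, and conjugating all modes conjugates their values. Hamilton's equations $i\partial_ta_{l,s}=s\,\partial H/\partial a_{l,-s}$ read

$$i\partial_ta=\Lambda a+\mathcal N_2(a,a)+\mathcal N_3(a,a,a)+O(\|a\|_\infty^3\|a\|), \tag{12}$$

where $\mathcal N_{k-1}$ has symbol $s(x)h_k(\bar x,x_1,\dots,x_{k-1})$. Arbitrary data excite all modes, so we impose nonresonance on the whole spectrum, as in [3]:

**(H3)** Either $h_3=0$, or $\omega_l(q)+\omega_{l'}(q')\ne\omega_{l''}(q+q')$ for all $l,l',l'',q,q'$.

This holds, for example, whenever $\max\omega<2\min\omega$.

**The envelope equations.** Let $B$ be the bilinear operator with symbol

$$\frac{s(x)\,h_3(\bar x,x_1,x_2)}{\lambda(x_1)+\lambda(x_2)-\lambda(x)},$$

or $B=0$ if $h_3=0$. The symbol is smooth by (H3), and $2B(b,\Lambda b)-\Lambda B(b,b)=\mathcal N_2(b,b)$.

Define $b$ by $a=b+B(b,b)$, using the inverse function theorem. Then $\|a-b\|\lesssim\varepsilon$, and the sup norms of $a$ and $b$ are comparable. Substituting in (12) and inverting $1+2B(b,\cdot)$ gives

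$$(i\partial_t-\Lambda)b=\mathcal C(b,b,b)+R,\qquad\|R\|\lesssim\|b\|_\infty^3\|b\|. \tag{13}$$

Here $\mathcal C$ is the symmetrization of $\mathcal N_3+2\mathcal N_2(\cdot,B(\cdot,\cdot))$. Its symbol is $s(x)\Gamma(\bar x,x_1,x_2,x_3)$, with

$$\Gamma(x_0,x_1,x_2,x_3)=h_4(x_0,x_1,x_2,x_3)+\frac23\sum_{\text{cyclic in }1,2,3}\ \sum_{x'}\frac{s(x')\,h_3(x_0,x_1,x')\,h_3(\bar x',x_2,x_3)}{\lambda(x_2)+\lambda(x_3)-\lambda(x')}. \tag{14}$$

The inner sum runs over the $2d$ modes with wave number $q_2+q_3$. On a resonant quadruple, the substitution $x'\to\bar x'$ shows that it is unchanged when $(x_0,x_1)$ and $(x_2,x_3)$ are exchanged. So $\Gamma$ is fully symmetric there. The same substitution shows that conjugating all modes conjugates $\Gamma$.

The envelope system at velocity $v$ is

$$i\partial_TA_j+P_j\partial_X^2A_j=s(x_j)\sum\Gamma(\bar x_j,x_{j_1},x_{j_2},x_{j_3})\,A_{j_1}A_{j_2}A_{j_3}, \tag{15}$$

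summed over the ordered triples for which the four arguments of $\Gamma$ are resonant. It preserves the relation $A_{\bar\jmath}=\overline{A_j}$. Moreover

$$\frac d{dT}\sum_j|\lambda_j|\,\|A_j\|_{L^2}^2=-2\,\mathrm{Im}\sum_{\text{resonant}}\lambda_{j_0}\Gamma\int A_{j_0}A_{j_1}A_{j_2}A_{j_3}\,dX=0,$$

because symmetrization replaces $\lambda_{j_0}$ by $\frac14\sum_k\lambda_{j_k}=0$.

The usual $L^2$ theory [18] now applies. Strichartz's estimate bounds the $L^\infty L^2\cap L^4L^\infty$ norm on an interval $I$ by a constant times

$$\|A(0)\|_{L^2}+|I|^{1/2}\|A\|_{L^4L^\infty}^2\|A\|_{L^\infty L^2}.$$

This gives local solutions by contraction, and the conservation law makes them global. For data bounded in $L^2$ and $0\le T\le T_0$, Gronwall's lemma then gives

$$\|A\|_{L^4L^\infty}\lesssim\|A(0)\|_{L^2},\qquad\|A(T)\|_{H^k}\lesssim\|A(0)\|_{H^k},\qquad\|(A-\tilde A)(T)\|_{L^2}\lesssim\|(A-\tilde A)(0)\|_{L^2}, \tag{16}$$

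where $0\le k\le4$ and $\tilde A$ is a second solution.

To compare with [2], suppose that the only resonant quadruples at velocity $v$ are the trivial ones, made of two conjugate pairs. For the modes of positive frequency, (15) becomes

$$i\partial_TA_j+P_j\partial_X^2A_j+\sum_kQ_{jk}|A_k|^2A_j=0,\qquad Q_{jk}=-3(2-\delta_{jk})\,\Gamma(\bar x_j,x_j,x_k,\bar x_k), \tag{17}$$

where $\delta_{jk}$ is the Kronecker symbol. With a single nonzero envelope this is the scalar NLS equation.

Take for instance $h=W(E)$, with third and fourth derivatives $W_3,W_4$ at the origin. The sum over $x'$ in (14) is then the spectral expansion of a resolvent of $\hat J$. For a carrier $(\omega,q,V)$ one finds

$$2\omega Q_{jj}=-\frac1{2\omega}V^*\Big(W_3[\bar V,\gamma]+W_3[V,\mu]+\tfrac12W_4[V,V,\bar V]\Big), \tag{18}$$

where $(\hat J(2q)-4\omega^2)\gamma=-\frac12W_3[V,V]$ and $\hat J(0)\mu=-W_3[V,\bar V]$. These are the second harmonic and mean displacement systems of [2], whose amplitude is $A_j/\sqrt{2\omega}$.

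The coupling in (17) is unavoidable for general data. Since $\omega_l'$ is periodic, each of its regular values is attained at least twice, so every carrier has a partner with the same velocity.

**Accuracy of one packet.** Let $A^v$ solve (15) with data (5), and put $S_v=S[A^v]$. We drop the index on $A$. By (16) and Sobolev's inequality,

$$\|A\|_{H^k}\lesssim N^k\delta_v/\delta,\qquad\|A\|_{L^4L^\infty}\lesssim\delta_v/\delta,\qquad\|A\|_{L^\infty}^2\lesssim N.$$

The right side of (7) has integral $O(\varepsilon N^3\delta_v)=O(\varepsilon^{1/4}\delta_v)$ over $I_\varepsilon$. By (15) and (6), the term $\varepsilon^2S[i\partial_TA+P\partial_X^2A]$ has norm $O(\varepsilon^2\|A\|_{L^\infty}^2\delta_v)$, whose integral is $O(\delta_v)$. Therefore, by (9),

$$\|S_v\|_Y\lesssim\delta_v,\qquad\|S_v\|_{L^2\ell^\infty}\lesssim\delta_v/\delta. \tag{19}$$

Next consider the residual $R_v=(i\partial_t-\Lambda)S_v-\mathcal C(S_v,S_v,S_v)$. Write $\mathcal C$ as a sum of products of translates, and remove the translations from the envelopes. By (6) this costs $O(\varepsilon N\delta_v)$ in $L^1\ell^2$. What remains is a finite sum of terms

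$$F\,e^{i(\theta_{j_1}+\theta_{j_2}+\theta_{j_3})}\,\mathbf e_\sigma,\qquad F=\varepsilon^3c\,A_{j_1}A_{j_2}A_{j_3},$$

with the symbol $c$ evaluated at the carriers. If $(\bar x_j,x_{j_1},x_{j_2},x_{j_3})$ is resonant for some $j$ with $\sigma_j=\sigma$, the term is cancelled by (7) and (15).

For the other terms, let $\nabla$ denote the difference operator in $n$. Equation (15) gives $\|\partial_TA\|_{H^k}\lesssim N^{k+2}\delta_v/\delta$ for $k=0,1$. Hence

$$\|F\|\lesssim\varepsilon^2N\delta_v,\qquad\|\nabla F\|+\|\partial_tF\|\lesssim\kappa\,\varepsilon^2N\delta_v.$$

Test such a term against $e^{-it\Lambda}m_v\varphi$, with $\|\varphi\|=1$. The $\sigma$ component of this wave is $\sum_{\sigma_j=\sigma}\Phi_je^{i\theta_j}$, where $\|\Phi_j\|\le1$ and $\|\nabla\Phi_j\|+\|\partial_t\Phi_j\|\lesssim\kappa$.

By (3), the phase $\theta_{j_1}+\theta_{j_2}+\theta_{j_3}-\theta_j$ has its wave number or its frequency bounded away from zero. We sum by parts in $n$ in the first case and integrate by parts in $t$ in the second. The time integral is then $O((\kappa N+\varepsilon^2N)\delta_v)$, and $\kappa N=\varepsilon^{1/2}$. Collecting the errors,

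$$\sup_{I_\varepsilon}\|\mathcal D\,m_vR_v\|\lesssim\varepsilon^{1/4}\delta_v. \tag{20}$$

**Bounds for an arbitrary solution.** On any interval $I$, (9), (10) and (13) give

$$\|b\|_{L^6(I;\ell^\infty)}\lesssim\|b\|_{Y(I)}\lesssim\delta+\delta\,|I|^{2/3}\|b\|_{L^6(I;\ell^\infty)}^2.$$

By continuity of the $L^6$ norm in the endpoint of $I$, both norms are $O(\delta)$ when $|I|$ is at most a small constant times $\varepsilon^{-3/2}$. It takes $O(\varepsilon^{-1/2})$ such intervals to cover $I_\varepsilon$. Adding the estimates and using Hölder's inequality in time, we get

$$\|b\|_Y\lesssim\varepsilon^{-1/4}\delta,\qquad\|R\|_{L^1\ell^2}\lesssim\varepsilon^{1/4}\delta,\qquad\|\pi b\|_{L^2\ell^\infty}\lesssim\varepsilon^{-1/8}. \tag{21}$$

In the last bound $\pi$ is any Fourier projection that vanishes in a fixed neighbourhood of $\mathcal I$. These estimates lose powers of $\varepsilon$. We now remove the loss for the modes with velocity near $G$.

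Let $G_r$ be the closed $r$-neighbourhood of $G$, and fix $\eta>0$ with $G_{3\eta}\cap\mathcal E=\emptyset$. By the definition of $\mathcal E_0$, there is a neighbourhood $\mathcal U$ of $\mathcal I$ such that no mode with $q\in\mathcal U+\mathcal U+\mathcal U$ has velocity in $G_{3\eta}$. Put $\pi_r=\mathbf 1_{G_r}(u)$ and $y_r=\pi_rb$.

Take $0\le r<r'\le3\eta$ with $r'-r\ge\eta/(2|\log\varepsilon|)$. Split

$$b=y_{r'}+z+w,$$

where $w$ contains the modes with $q\in\mathcal U$. Then $y_{r'}$ and $z$ vanish on $\mathcal U$, while $z$ and $w$ have velocities outside $G_{r'}$.

Expand $\pi_r\mathcal C(b,b,b)$. The term $\pi_r\mathcal C(w,w,w)$ is zero by the choice of $\mathcal U$. Every other term except $\pi_r\mathcal C(y_{r'},y_{r'},y_{r'})$ has one argument $f\in\{z,w\}$ and another argument $g\in\{y_{r'},z\}$. By symmetry it equals $\mathcal C_\beta(f,g,g')$, with

$$\beta=\mathbf 1_{u(x)\in G_r}\,\mathbf 1_{u(x_1)\notin G_{r'}},\qquad[\beta]\lesssim|\log\varepsilon|^{1/2}.$$

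By (11) and (21), its Duhamel integral has $Y$ norm at most a constant times

$$|\log\varepsilon|^{3/2}\cdot\varepsilon^{-1/4}\delta\cdot\varepsilon^{-1/8}\cdot\delta=|\log\varepsilon|^{3/2}\varepsilon^{1/8}\delta.$$

Including $R$, we obtain

$$(i\partial_t-\Lambda)y_r=\pi_r\mathcal C(y_{r'},y_{r'},y_{r'})+F_{r,r'},\qquad\|\mathcal DF_{r,r'}\|_Y\lesssim\varepsilon^{1/9}\delta. \tag{22}$$

Let $K(r)=1+\|y_r\|_{L^2\ell^\infty}^2$. Cut $I_\varepsilon$ into at most $K(r')$ intervals on which $\int\|y_{r'}\|_\infty^2dt\le1$. On each of them, (22) and the bound $\|b(t)\|\lesssim\delta$ give $\|y_r\|_Y\lesssim\delta$. Consequently

$$\|y_r\|_Y\lesssim K(r')^{1/2}\delta,\qquad\|y_r\|_{L^4\ell^\infty}^4\lesssim K(r')\,\delta^4.$$

Since $|I_\varepsilon|^{1/2}\delta^2\lesssim1$, Hölder's inequality gives

$$K(r)\le C_1K(r')^{1/2},$$

with $C_1\ge1$ independent of $r$, $r'$ and $\varepsilon$.

By (21), $K(3\eta)\lesssim\varepsilon^{-1/4}$. Going from $3\eta$ to $2\eta$ in $k=\lceil|\log\varepsilon|\rceil$ equal steps yields $K(2\eta)\le C_1^2K(3\eta)^{2^{-k}}\lesssim1$. One further step shows that $y=y_\eta$ satisfies

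$$\|y\|_Y\lesssim\delta,\qquad\|y\|_{L^2\ell^\infty}\lesssim1. \tag{23}$$

**Decoupling of the windows.** Let $\mathcal V\subset G$ be any set whose points are at least $\kappa$ apart. Each mode lies in at most three windows, so $\sum_{v\in\mathcal V}\delta_v^2\lesssim\delta^2$. Put

$$D_v=m_v(b-S_v)=m_v(y-S_v).$$

Apply $m_v$ to (22) with $r=\eta/2$ and $r'=\eta$. By the symmetry of $\mathcal C$,

$$(i\partial_t-\Lambda)D_v=\sum_{(g,g')}m_v\,\mathcal C(y-S_v,g,g')+m_vF_{\eta/2,\eta}-m_vR_v,$$

where $(g,g')$ runs over $(y,y)$, $(y,S_v)$ and $(S_v,S_v)$. We move the tent onto the first argument:

$$m_v\,\mathcal C(y-S_v,g,g')=\mathcal C(D_v,g,g')+\mathcal C_{\beta_v}(y-S_v,g,g'),\qquad\beta_v=m_v(u(x))-m_v(u(x_1)).$$

We have $|\beta_v|\le\min(1,|u(x)-u(x_1)|/\kappa)$, and at most four of the $\beta_v$ are nonzero at any point. Thus $[\beta_v]\lesssim\kappa^{-1/2}$, and the same bound holds for the $\ell^2(\mathcal V)$-valued symbol $(\beta_v)_v$. Note that $\kappa^{-1/2}\delta=\varepsilon^{1/8}$.

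There are two kinds of commutator terms.

- To the family $\mathcal C_{\beta_v}(y,y,y)$ we apply (11) with the vector-valued symbol. By (23), its Duhamel integral is $O(|\log\varepsilon|\,\varepsilon^{1/8}\delta)$ in $\ell^2(\mathcal V;\ell^2)$.
- Every other term has $S_v$ as its first or third argument. We apply (11) for each $v$ separately. By (19) and (23) the bound is $O(|\log\varepsilon|\,\varepsilon^{1/8}\delta_v)$, and these bounds are square summable.

The terms $m_vF_{\eta/2,\eta}$ and $m_vR_v$ are controlled by (22) and (20). Initially $D_v(0)=m_v(b-a)(0)$, which is $O(\varepsilon)$ in $\ell^2(\mathcal V;\ell^2)$. Hence $D(t)=\big(\sum_v\|D_v(t)\|^2\big)^{1/2}$ satisfies

$$D(t)\lesssim\varepsilon^{1/9}\delta+\int_0^t\Big(\|y\|_\infty^2+\sum_v\|S_v\|_\infty^2\Big)D\,dt'.$$

By (19) and (23), the bracket has bounded integral over $I_\varepsilon$. Gronwall's lemma and $\|a-b\|\lesssim\varepsilon$ complete the proof of our main result.

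> **Theorem 1.** Assume (H1)–(H3), and let $\mathcal E$ be the finite set defined in Section II. For all $M,T_0>0$ and every compact $G\subset\mathbb R\setminus\mathcal E$, there are $C,\varepsilon_0>0$ with the following property. Let $\varepsilon\le\varepsilon_0$, let $a$ be any solution of (1) with $\|a(0)\|^2\le M\varepsilon$, and let $\mathcal V\subset G$ be $\varepsilon^{3/4}$-separated. Let $S_v$ be the packet (4) built on the solution of (15) with data (5). Then
> $$\sup_{|t|\le T_0/\varepsilon^2}\Big(\sum_{v\in\mathcal V}\big\|m_v\big(a(t)-S_v(t)\big)\big\|^2\Big)^{1/2}\le C\varepsilon^{1/2+1/9}. \tag{24}$$

**Reassembling the solution.** Let $G'\subset\mathbb R\setminus\mathcal E$ be a compact neighbourhood of $G$, and choose $\eta$ with $G_{3\eta}\subset G'$. Put

$$S=\sum_{v\in\kappa\mathbb Z\cap G'}m_vS_v.$$

The sum of these tents lies between $0$ and $1$, and equals $1$ on $G_\eta$. They have bounded overlap, so Theorem 1 for $G'$ gives

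$$\|\pi_\eta(a-S)\|\lesssim\varepsilon^{11/18},\qquad\|a-S\|\lesssim\varepsilon^{11/18}+\|(1-\pi_\eta)a\|. \tag{25}$$

We bound the last term by means of $\rho=\|(1-\mathbf 1_G(u))a(0)\|$.

Suppose first that $\rho=0$. Take a Lipschitz function $0\le\chi\le1$ that equals $1$ on $G$ and vanishes outside $G_\eta$, and put $z=(1-\chi(u))b$. By (23) and (10), $\|\chi(u)b\|_{L^2\ell^\infty}^2\le C_2$ for a constant $C_2$.

Let $I$ be the largest initial subinterval of $I_\varepsilon$ on which $\int_I\|b\|_\infty^2dt\le2C_2+1$. On $I$ we have $\|b\|_Y\lesssim\delta$ and $\|R\|_{L^1\ell^2}\lesssim\varepsilon$. Moreover $\|z(0)\|\lesssim\varepsilon$, and

$$(i\partial_t-\Lambda)z=\mathcal C(z,b,b)+\mathcal C_\beta(b,b,b)+(1-\chi(u))R,\qquad\beta=\chi(u(x_1))-\chi(u(x)).$$

Here $[\beta]\lesssim1$. Estimate (11), Gronwall's lemma and (9) give $\|z\|_{Y(I)}\lesssim\varepsilon|\log\varepsilon|$. By (10),

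$$\|z\|_{L^2(I;\ell^\infty)}^2\lesssim\varepsilon^{-4/3}\|z\|_{Y(I)}^2=o(1).$$

So $\int_I\|b\|_\infty^2dt\le2C_2+o(1)$, which forces $I=I_\varepsilon$. Thus $\|(1-\pi_\eta)a\|\lesssim\varepsilon|\log\varepsilon|$ when $\rho=0$.

For general $\rho$, let $\tilde a$ be the solution with data $\mathbf 1_G(u)a(0)$, and let $\tilde S_v$ be its packets. By (16) and (6),

$$\|S_v-\tilde S_v\|\lesssim\|\Pi_v(a-\tilde a)(0)\|+\kappa\delta_v.$$

Together with (25) for both solutions, this gives $\|\pi_\eta(a-\tilde a)\|\lesssim\rho+\varepsilon^{11/18}$. Conservation of energy gives $H_2(a)-H_2(\tilde a)=O(\rho^2+\delta^3)$. Since $H_2$ is diagonal in the modes,

$$H_2((1-\pi_\eta)a)=\big[H_2(a)-H_2(\tilde a)\big]+\big[H_2(\pi_\eta\tilde a)-H_2(\pi_\eta a)\big]+H_2((1-\pi_\eta)\tilde a)\lesssim\delta\rho+\varepsilon^{10/9}.$$

Inserting this in (25) proves the following.

> **Theorem 2.** In the setting of Theorem 1, with $S$ and $\rho$ as above and $|t|\le T_0/\varepsilon^2$,
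> $$\|\mathbf 1_G(u)(a-S)(t)\|\le C\varepsilon^{1/2+1/9},\qquad\|(a-S)(t)\|\le C\big(\varepsilon^{1/2+1/18}+\varepsilon^{1/4}\rho^{1/2}\big). \tag{26}$$
> In particular, if the initial energy at velocities outside $G$ is $o(\varepsilon)$, the whole solution is a superposition of NLS packets up to an error $o(\varepsilon^{1/2})$. The constants may depend on $G'$.

**A packet in background radiation.** Finally, fix $v\notin\mathcal E$ and a solution $A$ of (15) with $H^1$ data. Let $a(0)=S[A](0)+\zeta$, with $\|\zeta\|^2\le M\varepsilon$.

Restricting the spectrum of $A(0)$ to the arcs in (5) changes $A(0)$ by $O(N^{-1})$ in $L^2$. By (6), it changes the packet by $O(\delta/N)$. Therefore

$$\|A^v(0)-A(0)\|_{L^2}\lesssim N^{-1}+\|\Pi_v\zeta\|/\delta.$$

Then (16) and (6) give $\|S_v-S[A]\|\lesssim\delta/N+\|\Pi_v\zeta\|$ on $I_\varepsilon$. On the branch $\sigma_j$ we have $1-m_v\lesssim|e^{i(q-q_j)}-1|/\kappa$, so the second inequality in (6) gives $\|(1-m_v)S[A]\|\lesssim\delta/N$. Theorem 1 with $\mathcal V=\{v\}$ now yields the last result.

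> **Corollary 3.** For these data, small $\varepsilon$ and $|t|\le T_0/\varepsilon^2$,
> $$\|m_va(t)-S[A](t)\|\le C\big(\varepsilon^{1/2+1/9}+\|\Pi_v\zeta\|\big), \tag{27}$$
> with $C$ independent of $\varepsilon$ and $\zeta$.

For radiation with a flat spectrum, $|\hat\zeta|\lesssim\varepsilon^{1/2}$, the last term is $O(\varepsilon^{7/8})$. When (17) applies and $P_jQ_{jj}>0$, we may take for $A$ the sech soliton on the carrier $x_j$. It then propagates as predicted in [2], even though the background may carry many times its energy.

## IV. Summary

The multiple scale expansion describes the evolution of a prepared wave packet. We have shown that NLS equations also describe unprepared solutions, once the modes are grouped by velocity. Waves whose velocities differ by much more than $\varepsilon$ cross too quickly to affect one another. Those with nearly equal velocities interact through the system (15), which couples all carriers moving at that speed.

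To apply the result, one diagonalizes $\hat J(q)$ and computes $P_j$ and the coefficients (14). One then cuts the initial spectrum into windows according to (5), solves (15) separately in each window, and adds the packets (4) with the weights $m_v$. The error is bounded by (24) and (26), and by (2) the same bounds hold for the displacements and momenta.

The theorems do not describe the part of the solution at the exceptional velocities, although they allow it to be as large as the rest. These velocities include the zero dispersion points, where $P_j=0$. We do not know whether the other points of $\mathcal E$ must be excluded, and we do not claim that the exponent $1/9$ is optimal. Acoustic branches, crossing branches and three-wave resonances are not covered.
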